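\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\Bir}{Bir}

\begin{document}

\title[Symmetrically factorizable groups from a single relation]
{Symmetrically factorizable groups and the pentagon equation from a
single relation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Kashaev and Reshetikhin, a symmetrically factorizable
algebraic group yields a birational solution of the pentagon equation,
and in the involutive case the construction can be reversed. A short
proof of this theorem is given. Its three parts are read off from one
relation between birational transformations.
\end{abstract}
\maketitle

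\section{Introduction}

Given a set $M$, a bijection $s$ of $M\times M$ is called a
\emph{set-theoretical solution of the pentagon equation} if
\begin{equation}\label{pent}
s_{23}\circ s_{13}\circ s_{12}=s_{12}\circ s_{23}
\end{equation}
on $M^3$, the subscripts naming the two coordinates on which $s$ acts.
When $M$ is an algebraic variety, $s$ is allowed to be birational.

Such solutions are closely tied to factorizations of groups. In the
measurable setting, Baaj and Skandalis \cite{BS} showed that all
sufficiently regular ones come from matched pairs. Kashaev and
Reshetikhin \cite{KR} considered an algebraic group factorized into two
subgroups $G_\pm$ which are conjugate by an element $\theta$. Their main
result \cite[Theorem~2]{KR} has three parts. Part (A) produces a mapping
$\rho$ of $G_+$ which satisfies a functional equation of Kashaev and
Sergeev \cite{KS}, and hence gives a solution of \eqref{pent}. For
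$\theta^2=1$, part (B) produces an involution $j$ which satisfies a
second functional equation. Part (C) goes back from any such involution
to a factorized ``almost a group''. In \cite{KR}, parts (A) and (B) are
obtained by calculating with nested projections onto $G_\pm$. For (C) a
multiplication table is written down, and its axioms are left to the
reader.

In this paper we derive all three parts from one relation, which for
$\theta^2=1$ reads
\begin{equation}\label{star}
\theta\,x=j(x)\,\theta\,k(x)\,\theta,\qquad k(x)\equiv j(x^{-1})^{-1}.
\end{equation}
The functional equations are obtained by letting the relation act on a
point of $G/G_-$. Conversely, the functional equation for $j$ says that
\eqref{star} holds between $j$ and the left translations. So the group
needed in (C) is already at hand as a group of transformations, and
associativity requires no calculation.

The ingredients are known. Relation \eqref{star} has the shape of a rank
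one Bruhat decomposition. Its groupoid form is the hexagon relation of
Kashaev's $\Delta$-groupoids \cite{K1,K2}. In \cite{K1} an identity
equivalent to that of (B) is deduced by combining several hexagons, while
for the converse the reader is referred to \cite{KR}. The action on
$G/G_-$ is the usual dressing action of a matched pair. Building a group
from translations and one more permutation is the method of De Medts and
Weiss \cite{DW} for Moufang sets, and the correspondence between local
sharply $n$-transitive groups and pseudofields \cite{NS} is a close
relative of (B) and (C). Our contribution is to use these ideas to
shorten the proof. No result of the cited papers is assumed.

Section~\ref{sec:sol} recalls the functional equations and the notion of
an almost group. Section~\ref{sec:fact} describes the action on $G/G_-$.
The theorem is stated and proved in Section~\ref{sec:main}.

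\section{Birational solutions of the pentagon equation}\label{sec:sol}

Varieties are complex and of pure dimension. A statement holds for
\emph{generic} points if it holds on a dense Zariski open subset. An
identity between compositions of rational mappings holds for generic
$(x,y)$ if and only if, for generic $x$, it holds for generic $y$. The
group of birational transformations of a variety $X$ is denoted by
$\Bir(X)$.

\subsection{The mappings $\rho$ and $j$}

Let $M$ be an algebraic group and let $\rho\in\Bir(M)$. The first
functional equation is the requirement that
\[
\sigma(x)\equiv\rho(y)^{-1}\rho\bigl(\rho(x)\rho(xy)^{-1}\bigr)
\]
be generically independent of $y$. In terms of $j(x)\equiv\rho(x)^{-1}$
it reads
\begin{equation}\label{R}
j\bigl(j(x)^{-1}j(xy)\bigr)=\sigma(x)^{-1}j(y).
\end{equation}
The second equation concerns an involution $j\in\Bir(M)$:
\begin{equation}\label{J}
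j(xy)=j(x)\,j\bigl(k(x)\,j(y)\bigr),\qquad k(x)\equiv j(x^{-1})^{-1}.
\end{equation}
The next proposition only explains the connection with \eqref{pent}, and
is not needed for the theorem.

\begin{proposition}[\cite{KS}]\label{prop}
If \eqref{R} holds, then
\[
s(x,y)=(xy,\,x*y),\qquad x*y\equiv j(x)^{-1}j(xy),
\]
is a birational solution of the pentagon equation.
\end{proposition}

\begin{proof}
From $xy$ and $x*y$ one recovers in turn $j(x)$, $x$ and $y$, so $s$ is
birational. The two sides of \eqref{pent} send $(x,y,z)$ to
\[
\bigl(xyz,\ (x*y)((xy)*z),\ (x*y)*((xy)*z)\bigr)
\quad\text{and}\quad
\bigl(xyz,\ x*(yz),\ y*z\bigr).
\]
The second entries agree because $j(xy)$ cancels. The third entry on the
left is therefore $j(x*y)^{-1}j(x*(yz))$, which equals $j(y)^{-1}j(yz)$
by \eqref{R}.
\end{proof}

\subsection{Almost groups}

Following \cite{KR}, we call a variety $\Omega$ an \emph{almost group} if
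it carries a rational product and a birational involution
$g\mapsto g^{-1}$ such that
\begin{equation}\label{axioms}
(fg)h=f(gh),\qquad (gh)h^{-1}=g=h^{-1}(hg)
\end{equation}
for generic $f,g,h$.

\begin{lemma}\label{lem}
Let a variety $\Omega$ be a subset of an abstract group. If the products
and inverses of its generic elements lie in $\Omega$ and are given by
rational mappings, then $\Omega$ is an almost group.
\end{lemma}

\begin{proof}
The mappings $g\mapsto g^{-1}$, $(g,h)\mapsto(gh,h)$ and
$(g,h)\mapsto(hg,h)$ are injective, so for reasons of dimension they take
generic points to generic points. Hence $(g^{-1})^{-1}$ and all terms of
\eqref{axioms} are generically defined, and the identities are inherited
from the group.
\end{proof}

\section{Symmetric factorization and the coset space}\label{sec:fact}

\begin{definition}[\cite{KR}]
A \emph{symmetric factorization} of an algebraic group $G$ consists of
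closed subgroups $G_\pm$ and a \emph{conjugating element} $\theta\in G$
such that the Lie algebras satisfy
$\mathfrak g=\mathfrak g_+\oplus\mathfrak g_-$, the open set $G_+G_-$ is
dense, and
\[
G_-=\theta^{-1}G_+\theta .
\]
\end{definition}

Density is automatic if $G$ is connected. For $g\in G_+G_-$ we write
$g=g_+g_-^{-1}$ with $g_\pm\in G_\pm$. These factors are single-valued
when the finite group $G_+\cap G_-$ is trivial. We assume this for now,
and remove the assumption in Subsection~\ref{sec:finite}.

The mapping $y\mapsto yG_-$ identifies $G_+$ with a dense open subset of
$G/G_-$. The action of $G$ on $G/G_-$ therefore restricts to a
homomorphism
\begin{equation}\label{action}
G\to\Bir(G_+),\qquad g\colon y\mapsto(gy)_+ .
\end{equation}
An element $x\in G_+$ acts as the left translation $y\mapsto xy$.

\section{The conjugating element and the pentagon equation}
\label{sec:main}

\subsection{The main theorem}

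In part (C) we spell out the almost group of \cite{KR}, including its
multiplication table.

\begin{theorem}[{\cite[Theorem~2]{KR}}]\label{main}
\textup{(A)} For every symmetric factorization $(G,G_\pm,\theta)$, the
mapping $\rho(x)\equiv(\theta x)_+^{-1}$ belongs to $\Bir(G_+)$, has the
inverse $\rho^{-1}(x)=(\theta^{-1}x^{-1})_+$, and satisfies the
hypothesis \eqref{R} of Proposition~\ref{prop}.

\textup{(B)} When $\theta^2=1$, the mapping $j(x)\equiv(\theta x)_+$ is
an involutive solution of \eqref{J}.

\textup{(C)} Let $j$ be an involutive solution of \eqref{J} on an
algebraic group $M$. Then $M\times M$ is an almost group with the
operations
\begin{equation}\label{table}
(c,a)(b,d)=(cp,\,qd),\qquad (a,b)^{-1}=(q^{-1},p^{-1}),
\end{equation}
where $p\equiv j(aj(b))$ and $q\equiv k(k(a)b)$. Its unit is $(1,1)$, and
it is factorized, $(a,b)=(a,1)(1,b)$, into the subgroups $M\times1$ and
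$1\times M$. These are conjugate by an adjoined element $\theta$, for
which $\theta^2=(1,1)$, $\theta(1,a)=(a,1)\theta$ and, generically,
\begin{equation}\label{theta}
\theta(a,b)=(j(a),\,k(a)b),\qquad (a,b)\theta=(aj(b),\,k(b)).
\end{equation}
\end{theorem}

\begin{proof}
(A) Under \eqref{action}, $\theta$ acts as $j(x)=(\theta x)_+$ and
$\theta^{-1}$ acts as the inverse mapping. So $\rho(x)=j(x)^{-1}$ is
birational, with the stated inverse. For generic $x\in G_+$ the element
$j(x)^{-1}\theta x$ lies in $G_-=\theta^{-1}G_+\theta$, that is,
\begin{equation}\label{key}
\theta\,j(x)^{-1}\,\theta\,x=v\,\theta\qquad\text{for some }v\in G_+ .
\end{equation}
Acting with both sides on $y$ gives \eqref{R}, with $\sigma(x)=v^{-1}$.

\smallskip
(B) Since $\theta^2=1$, its action $j$ is an involution. Now \eqref{key}
reads $\theta x\theta=j(x)\theta v$. Inverting this shows that
$\theta x^{-1}\in v^{-1}G_-$, so $v=k(x)$. Thus \eqref{star} holds, and
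acting with it on $y$ gives \eqref{J}.

\smallskip
(C) Regard $M$ as the subgroup of left translations in $\Bir(M)$, and
write $\theta$ for $j$ viewed as an element of $\Bir(M)$. Then
$\theta^2=1$, and \eqref{J} says exactly that \eqref{star} holds in
$\Bir(M)$ for generic $x$. Put
\[
(a,b)\equiv a\,\theta b\theta\in\Bir(M),\qquad a,b\in M.
\]

These elements are pairwise distinct, because $M\cap\theta M\theta=1$.
Indeed, if $\theta b=a\theta$, then $j(bx)=aj(x)$, and \eqref{star} turns
$\theta bx=a\theta x$ into
\[
j(bx)\,\theta\,k(bx)\,\theta=aj(x)\,\theta\,k(x)\,\theta .
\]
Hence $k(bx)=k(x)$ for generic $x$, and $b=1$ since $k$ is birational.

So $M\times M$ is a subset of a group. The assertions about the unit, the
factorization and the conjugation are immediate from the definition of
$(a,b)$, and \eqref{theta} is \eqref{star} for $x=a$ and for $x=b$.
Applying the two rules \eqref{theta} in succession, and then \eqref{J},
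we get
\[
\theta(a,b)\theta=\bigl(j(a)\,j(k(a)b),\ k(k(a)b)\bigr)=(p,q),
\qquad\text{that is,}\qquad \theta a\theta b=p\theta q\theta .
\]
Multiplying by $c$ on the left and by $\theta d\theta$ on the right gives
the product in \eqref{table}. Inverting $(a,b)=\theta p\theta q$ gives
the inverse. Both are rational, so Lemma~\ref{lem} applies.
\end{proof}

The proof shows slightly more than was stated in (C): the almost group,
together with $\theta$, lies in a genuine group. Relation \eqref{key}
also explains the symmetry of order three.

\begin{corollary}[{\cite[Corollary~4]{KR}}]
For central $\theta^2$ one has $\sigma=\rho^{-1}=\rho\circ\rho$.
\end{corollary}

\begin{proof}
Write \eqref{key} as
$\sigma(x)\theta\cdot\rho(x)\theta\cdot x\theta=\theta^2$. The right side
is central, so the three factors may be permuted cyclically. Any relation
$c\theta\cdot b\theta\cdot a\theta=\theta^2$ with $a,b,c\in G_+$ gives
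$b\theta a\in G_-$, that is, $b=\rho(a)$. Hence $x=\rho(\sigma(x))$ and
$\sigma(x)=\rho(\rho(x))$.
\end{proof}

\begin{example}
Let $G$ be the affine group of the line, let $G_+$ and $G_-$ be the
stabilizers of $0$ and $1$, and let $\theta$ be $t\mapsto1-t$. Then
$G_+=\mathbb C^*\subset\mathbb C=G/G_-$, $j(x)=1-x$ and $k(x)=x/(x-1)$.
Relation \eqref{star} is the identity
\[
1-xt=(1-x)\Bigl(1-\frac{x}{x-1}\,(1-t)\Bigr),
\]
and we obtain the solution $x*y=(1-xy)/(1-x)$ of \cite{KS}.
\end{example}

\subsection{Finite-valued correspondences}\label{sec:finite}

If $F\equiv G_+\cap G_-$ is not trivial, then $g_+$ is a coset of $F$,
and $\rho$, $j$, $k$ take finitely many values. This accounts for the
fractional powers in \cite[Example~9]{KR}. The choice of values is not
discussed in \cite{KR}. We read \eqref{R} and \eqref{J} as equalities of
finite sets: for generic $x$ and each $u\in j(x)$ there is an element
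$v$, independent of the generic point $y$, such that, respectively,
\begin{gather}
j\bigl(u^{-1}j(xy)\bigr)=v\,j(y),\notag\\
j(xy)=u\,j\bigl(v\,j(y)\bigr),\qquad v\in k(x).\label{Jmulti}
\end{gather}
A correspondence is involutive if its graph is symmetric. With this
reading the theorem remains true, and only the space acted upon changes.

In (A) and (B) the dense open subset of $G/G_-$ is $G_+/F$. The proofs
are the same, with $u$ in place of $j(x)$ and with the relations acting
on $yF$.

In (C), let $j$ be an involutive solution on a connected group $M$ which
takes a generic point to $n$ generic points. We first have to find $F$.
Let it be the group of all $f\in M$ with $j(zf)=j(z)$ for generic $z$. By
the symmetry of the graph, $j(y)F=j(y)$, so $F$ is finite. Fix a generic
$y$ and $w,w'\in j(y)$. By \eqref{Jmulti}, the $n$-element sets $j(vw)$
and $j(vw')$ both lie in the $n$-element set $u^{-1}j(xy)$, so they are
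equal. As $x$ varies, $v$ runs through a dense subset of $M$, whence
$w^{-1}w'\in F$. Thus $j(y)$ is a single coset, and $j$ is an involution
$\theta\in\Bir(M/F)$.

Now repeat the proof of (C) in $\Bir(M/F)$, where \eqref{Jmulti} says
that $\theta x=u\theta v\theta$. If $\theta b=a\theta$, use the value $u$
at $x$ and the value $au$ at $bx$. The same cancellation gives
$v\in k(x)$ and $v'\in k(bx)$ which act identically on $M/F$. Then
\[
j(x^{-1})=v^{-1}F=(v')^{-1}F=j(x^{-1}b^{-1}),
\]
so $b\in F$. Since $\theta a=b\theta$, also $a\in F$. Therefore an
element of $M\theta M\theta$ determines its two coordinates up to a
finite ambiguity, just as an element of $G_+G_-$ does. Formulas
\eqref{theta} and \eqref{table} follow as before, for suitable values of
$j$ and $k$. The identities \eqref{axioms} hold in $\Bir(M/F)$, and their
terms are generically defined because the dimension argument of
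Lemma~\ref{lem} needs only finite fibres.

\end{document}
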